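\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Tr}{\mathrm{Tr}\,}

\begin{document}
\title{On the full Lyapunov spectrum for products of real and quaternion Gaussian matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
We compute all Lyapunov exponents of real and quaternion Gaussian matrices with an arbitrary covariance matrix, extending Kargin's formula for the largest one. Each quaternion exponent is a single integral of a rational function, and each real exponent is a double integral of an algebraic function. The second integration cannot be removed: in dimension at least four, the largest and the smallest real exponents are the only ones that are single integrals of semialgebraic functions. As an application, we bound the error of the free probability prediction for every exponent, with no assumption on the covariance matrix.
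\end{quotation}

\bigskip

\section{Introduction}

Consider the product $P_n=A_n\cdots A_1$ of independent, identically distributed $d$-by-$d$ matrices. Under mild conditions, $n^{-1}$ times the logarithm of the $k$-th singular value of $P_n$ converges to a constant $\mu_k$ (Furstenberg and Kesten \cite{fk60}, Oseledec \cite{oseledec68}). The numbers $\mu_1\geq\ldots\geq\mu_d$ are the \emph{Lyapunov exponents}.

We study Gaussian matrices $A_i=\Sigma^{1/2}G^{(i)}$ with a positive definite covariance matrix $\Sigma$. The entries of $G^{(i)}$ are real, complex or quaternion ($\beta=1,2,4$), and their real components are independent centered Gaussian variables of variance $1/\beta$. Let $a_1,\ldots,a_d$ be the eigenvalues of $\Sigma$, and put
\[
D(x)=\prod_{i=1}^d(1+a_ix)=\sum_{n=0}^d e_nx^n,\qquad
N(x)=\sum_{i=1}^d\frac{a_ix}{1+a_ix}.
\]
We write $\Psi$ for the digamma function.

Newman \cite{newman86} found all exponents for $\Sigma=I$, and Forrester \cite{forrester13} found all exponents for general $\Sigma$ when $\beta=2$. Kargin \cite[Theorem 1.1]{kargin14} proved that for $\beta=1,2,4$,
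\begin{equation}\label{kargin}
2\mu_1=\Psi(1)+\log\frac2\beta+\int_0^\infty\left[\one_{[0,1]}(x)-D(x)^{-\beta/2}\right]\frac{dx}{x}.
\end{equation}
Later work extended this formula to the associated variance \cite{forrester15} and to the largest exponent of other isotropic ensembles \cite{fz20}. To our knowledge, no comparable formula has been found for the intermediate real and quaternion exponents. The obstacle, as pointed out in \cite{kargin14} and \cite[Section 2.3]{forrester15}, is that the Harish-Chandra--Itzykson--Zuber integral used in the complex case has no similar evaluation for $\beta=1,4$.

Our main result gives the whole spectrum. For $k\geq1$ let $\kappa=k-\frac12$, and define
\begin{align*}
S_k(x)&=\frac1{D(x)}\sum_{n<k}e_nx^n,\\
Q_k(x)&=\frac1{D(x)^2}\sum_{m+n<2\kappa}\frac{(2\kappa-m-n)^2}{4(\kappa-m)(\kappa-n)}\,e_me_nx^{m+n},\\
J_k&=\frac14\iint\limits_{0<y<x}\frac{(xy)^{k/2}}{\sqrt{D(x)D(y)}}\,\frac{N(x)-N(y)}{\sqrt x+\sqrt y}
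\bigg[\sum_{n<k}e_nx^{n-\kappa}-\sum_{n\geq k}e_ny^{n-\kappa}\bigg]\frac{dx\,dy}{xy},
\end{align*}
where $0\leq m,n\leq d$. Also let
\[
b(n)=\int_0^\infty\frac{e^{-nv}}{1+e^{-v}}\,dv=\Psi(n)-\Psi\Big(\frac n2\Big)-\log2 .
\]

\begin{theorem}\label{thm_main}
Let $\Sigma$ be positive definite and $1\leq k\leq d$. In the complex case,
\begin{equation}\label{complex}
2\mu_k=\Psi(k)+\int_0^\infty\left[\one_{[0,1]}(x)-S_k(x)\right]\frac{dx}{x}.
\end{equation}
In the quaternion case,
\begin{equation}\label{quaternion}
2\mu_k=\Psi(2k-1)-\log2+\int_0^\infty\left[\one_{[0,1]}(x)-Q_k(x)\right]\frac{dx}{x}.
\end{equation}
In the real case,
\begin{equation}\label{real}
2\mu_k=\Psi(k)-b(d-k+1)+\int_0^\infty\left[\one_{[0,1]}(x)-S_k(x)\right]\frac{dx}{x}+J_k.
\end{equation}
All the integrals converge absolutely.
\end{theorem}

Formula \eqref{complex} is another form of Forrester's result. The new formulas are \eqref{quaternion} and \eqref{real}. Since $S_1=D^{-1}$ and $Q_1=D^{-2}$, the first two formulas become \eqref{kargin} when $k=1$. The function $Q_k$ is rational, so every quaternion exponent can be evaluated in closed form by partial fractions. The theorem also gives the spectrum of every isotropic ensemble in terms of the law of its singular values; see \eqref{isotropic} below.

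One would like to have a single integral in the real case too. We determine exactly when this is possible. Call a function of $a=(a_1,\ldots,a_d)\in(0,\infty)^d$ a \emph{single algebraic integral} if it equals $\int_\R f(x,a)\,dx$, where $f$ is semialgebraic (with arbitrary real coefficients) and integrable in $x$ for every $a$. These functions form a vector space. It contains the constants, the functions $\log a_i$, and the right-hand sides of \eqref{kargin}, \eqref{complex} and \eqref{quaternion}.

\begin{theorem}\label{thm_single}
In the real case, $\mu_k$ is a single algebraic integral if and only if $k=1$, $k=d$, or $d\leq3$.
\end{theorem}

We apply Theorem \ref{thm_main} to large matrices. Let $\tau>0$ be the unique solution of $N(\tau)=\kappa$, and let
\[
V=\sum_{i=1}^d\frac{a_i\tau}{(1+a_i\tau)^2}.
\]

\begin{theorem}\label{thm_asymptotic}
We always have $V\geq1/4$. There is an absolute constant $C$ such that for $\beta=1,2,4$, all $1\leq k\leq d$ and all positive definite $\Sigma$,
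\[
\left|2\mu_k-\log\frac{k-1/2}{\tau}\right|\leq\frac CV .
\]
\end{theorem}

The quantity $\frac12\log(\kappa/\tau)$ is the finite-dimensional form of the limit found by Newman \cite{newman86} and expressed through free probability in \cite{kargin08}. Suppose that $k/d$ tends to a point of $(0,1)$ and that the spectral distribution of $d\Sigma$ tends to a probability measure on $(0,\infty)$. Then $V$ is of order $d$, and the error is $O(1/d)$ however large the spikes are. The order $1/V$ cannot be improved for $\beta=1,4$. Indeed, if $\Sigma=I$ and $d=2k$, then $V\sim k/2$ and the difference in the theorem is asymptotic to $(\frac12-\frac1\beta)/k$. For fixed $k$ we have $V\leq k$, and the theorem only asserts a bounded error.

Section \ref{sec_background} recalls the known facts that we use and treats widely separated eigenvalues. Theorems \ref{thm_main}, \ref{thm_single} and \ref{thm_asymptotic} are proved in Sections \ref{sec_formulas}, \ref{sec_single} and \ref{sec_asymptotic}. Section \ref{sec_conclusion} lists some remaining questions.

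\section{Background on Lyapunov exponents}\label{sec_background}

Let $G$ be a $d$-by-$k$ Gaussian matrix normalized as above. By the argument of Cohen and Newman \cite{cn84,newman86} (see \cite[Section 2.1]{forrester15} for all three fields),
\begin{equation}\label{basic}
2(\mu_1+\ldots+\mu_k)=F_k(a):=\E\log\det(G^*\Sigma G),\qquad F_0:=0.
\end{equation}
The determinant of a quaternion Hermitian matrix is the product of its eigenvalues. For $\Sigma=I$ one has \cite{newman86,forrester15}
\begin{equation}\label{identity}
2\mu_k=\ell(d-k+1),\qquad\text{where}\quad \ell(n):=\Psi(\beta n/2)+\log(2/\beta).
\end{equation}
Write $M_{[k]}$ for the upper left $k$-by-$k$ block of $M$, and $dU$ for the Haar probability measure on the unitary group over the given field. The polar decomposition of $G$ gives
\begin{equation}\label{haar}
F_k(a)=F_k(1,\ldots,1)+\int\log\det(U^*\Sigma U)_{[k]}\,dU.
\end{equation}

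The same argument applies to any isotropic ensemble, that is, whenever $AU$ has the same law as $A$ for every unitary $U$ and $\E\log^+\|A^{\pm1}\|<\infty$. The sum of the first $k$ exponents is then $\frac12\E\log\det(A^*A)_{[k]}$. By \eqref{haar}, the $k$-th exponent of such an ensemble is
\begin{equation}\label{isotropic}
\E\,\mu_k(A^*A)-\tfrac12\ell(d-k+1),
\end{equation}
where $\mu_k(\Sigma)$ is the function computed in Theorem \ref{thm_main}.

Some related formulas are known. The real case with $d=2$ was solved by Mannion \cite{mannion93}. The function $S_k$ occurs in the work of Gao, Smith and Clark \cite{gsc98} as the tail of the distribution of a complex Gaussian quadratic form. Recher, Kieburg, Guhr and Zirnbauer \cite{rkgz12} used supersymmetry to write the eigenvalue density of real correlated Wishart matrices as a double integral. They place the covariance on the smaller side of the matrix, unlike \eqref{basic}, and passing from a density to a mean logarithm would add a third integration. Our proof does not use supersymmetry, but integrals of that kind suggested the kernels in Section \ref{sec_formulas}.

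We need to know what happens when the eigenvalues split into two distant groups. Up to the end of Section \ref{sec_single}, implied constants may depend on $d$.

\begin{lemma}\label{lem_split}
Let $a=(a',a'')$, where $a'=(a_1,\ldots,a_m)$ and $0<m<d$, and let $\rho=\max a''/\min a'$. Then
\begin{align*}
F_k(a)&=F_k(a')+O(\rho^{1/4})&&\text{if }k\leq m,\\
F_k(a)&=\sum_{i=1}^m\big[\log a_i+\ell(k-i+1)\big]+F_{k-m}(a'')+O(\rho^{1/4})&&\text{if }k\geq m.
\end{align*}
\end{lemma}

\begin{proof}
Take $\Sigma=\mathrm{diag}(\Sigma',\Sigma'')$ and split the rows of $G$ into blocks $G'$ and $G''$ accordingly. If $k\leq m$, then $G^*\Sigma G=M+S$ with $M=G'^*\Sigma'G'$ and $S=G''^*\Sigma''G''$.

If $k\geq m$, multiply $G$ on the right by a unitary matrix, depending only on $G'$, so that $G'$ becomes $(B,0)$ with $B$ square. Then $G''$ becomes a Gaussian matrix $(C_1,C_2)$ independent of $G'$. Taking a Schur complement gives
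\[
\det(G^*\Sigma G)=\det(C_2^*\Sigma''C_2)\det(M+S),
\]
where $M=B^*\Sigma'B$ and $0\leq S\leq C_1^*\Sigma''C_1$. Here $\det M=a_1\cdots a_m\det(G'G'^*)$.

In both cases, dropping $S$ produces the stated main term, by \eqref{basic} and \eqref{identity}. If $s$ is the smallest nonzero singular value of $G'$, then
\[
0\leq\log\frac{\det(M+S)}{\det M}\leq d\log\Big(1+\frac{\rho\|G''\|^2}{s^2}\Big)\leq4d\rho^{1/4}\|G''\|^{1/2}s^{-1/2}.
\]
Finally, $\E s^{-1/2}<\infty$. Indeed, $s^{-2}$ is at most the trace of an inverse Wishart matrix, whose diagonal entries are reciprocals of gamma variables of shape at least $1/2$.
\end{proof}

In particular, if $a_1\geq\ldots\geq a_d$, then
\begin{equation}\label{separated}
2\mu_k-\ell(k)-\log a_k\ \text{ is bounded, and tends to $0$ as }\max_i\frac{a_{i+1}}{a_i}\to0 .
\end{equation}

\section{Proof of the formulas for all Lyapunov exponents}\label{sec_formulas}

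We write down a candidate for the generating function of the exponents. We then show that its difference from the true generating function is bounded and harmonic in $\Sigma$, and therefore constant.

\subsection{The Laplacian}

Let $\Delta$ be the Laplace--Beltrami operator of the cone of positive definite matrices with the metric $\mathrm{Re}\,\Tr(\Sigma^{-1}d\Sigma)^2$. On functions of the eigenvalues it acts as follows \cite[Chapter II, \S3]{helgason84}:
\[
\Delta=\sum_i(a_i\partial_{a_i})^2+\frac\beta2\sum_{i<j}\frac{a_i+a_j}{a_i-a_j}\big(a_i\partial_{a_i}-a_j\partial_{a_j}\big).
\]

\begin{lemma}\label{lem_liouville}
(i) Each $F_k$ is a smooth function of $\Sigma$, and $\Delta F_k$ is constant.

(ii) Let $h(\Sigma)$ be a smooth bounded function that depends only on the eigenvalues of $\Sigma$. If $h(\lambda\Sigma)=h(\Sigma)$ for all $\lambda>0$ and $\Delta h$ is constant, then $h$ is constant.
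\end{lemma}

\begin{proof}
(i) The maps $\Sigma\mapsto B^*\Sigma B$, with $B$ invertible and upper triangular, form a transitive group of isometries. Each of them changes $\log\det\Sigma_{[k]}$ by an additive constant. So this function has constant Laplacian, and the claim follows from \eqref{haar}.

(ii) We may take $h$ real. The function $T=\Tr\Sigma+\Tr\Sigma^{-1}$ satisfies $\Delta T=C_0T$ with $C_0=1+\beta(d-1)/2$, so $\Delta\log T\leq C_0$. For $\varepsilon>0$ the function $h-\varepsilon\log T$ attains its maximum, and at that point $\Delta h\leq\varepsilon C_0$. The same holds for $-h$. Hence $\Delta h=0$.

The cone is the Riemannian product of a line and the symmetric space $\{\det\Sigma=1\}$, and $h$ is a bounded harmonic function on the second factor. Furstenberg's theorem \cite[Section 4]{furstenberg63} states that a bounded harmonic function on a symmetric space of noncompact type has the mean value property: its value at a point equals its average over any orbit of the stabilizer of that point. At the point $I$ this gives $h(I)=\int h(U^*\Sigma U)\,dU=h(\Sigma)$.
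\end{proof}

The next identity is a case of the kernel identities for Calogero--Sutherland operators that go back to Sen \cite{sen96}; see also \cite{langmann10}. We include the short proof.

\begin{lemma}\label{lem_kernel}
Let $c_r\in\{1,-\beta/2\}$ be finitely many numbers with sum zero. Let $x_r=e^{\zeta_r}$ be distinct complex numbers, with $x_r>0$ whenever $c_r\neq1$. Put $K=\prod_rD(x_r)^{c_r}$ and $\partial_r=\partial/\partial\zeta_r$. Then
\[
\Delta K=\bigg[-\frac\beta2\sum_r\frac{\partial_r^2}{c_r}+\frac{\beta d}2\sum_r\partial_r
-\sum_{r<q}\coth\frac{\zeta_r-\zeta_q}2\,(c_q\partial_r-c_r\partial_q)\bigg]K.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $K\neq0$. Let $\theta_{ir}=a_ix_r/(1+a_ix_r)$, $N_r=\sum_i\theta_{ir}$ and $V_r=\partial_rN_r=\sum_i\theta_{ir}(1-\theta_{ir})$. Then $a_i\partial_{a_i}K=K\sum_rc_r\theta_{ir}$ and $\sum_i\theta_{ir}^2=N_r-V_r$. Moreover,
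\begin{align*}
2\sum_i\theta_{ir}\theta_{iq}&=N_r+N_q-(N_r-N_q)\coth\frac{\zeta_r-\zeta_q}2\qquad(r\neq q),\\
\sum_{i<j}\frac{a_i+a_j}{a_i-a_j}(\theta_{ir}-\theta_{jr})&=\sum_{i\neq j}\theta_{ir}(1-\theta_{jr})=N_r(d-N_r)-V_r.
\end{align*}
Since $\sum c_r=0$, we have $\sum_{r<q}c_rc_q(N_r+N_q)=-\sum_rc_r^2N_r$. Therefore
\begin{align*}
\frac{\Delta K}K={}&\sum_rc_r\Big(1-c_r-\frac\beta2\Big)V_r+\frac\beta2\sum_rc_rN_r(d-N_r)\\
&-\sum_{r<q}c_rc_q(N_r-N_q)\coth\frac{\zeta_r-\zeta_q}2 .
\end{align*}
For both allowed values of $c_r$, the coefficient of $V_r$ is $-\beta/2$. It remains to use $\partial_rK=c_rN_rK$ and $\partial_r^2K=c_r(V_r+c_rN_r^2)K$.
\end{proof}

\subsection{A generating function}

For each field we choose a parameter $z$, a function $f(t,u)$ and a probability measure $\nu$.

For $\beta=1$, let $z=e^{i\phi}$ with $0<\phi<2\pi$, and
\[
f(t,u)=\frac{1+zt}{\sqrt{1+2ut+t^2}},\qquad \nu(du)=\frac{(1-\cos\phi)\,du}{(u-\cos\phi)^2}\quad\text{on }[1,\infty).
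\]
For $\beta=2$, take the same $z$ and $f$, and let $\nu$ be the unit mass at $u=1$. For $\beta=4$, let $z=w^2$ with $0<w<1$, and
\[
f(t,u)=\frac{1+2uwt+w^2t^2}{(1+t)^2},\qquad \nu(du)=\frac{(1-w^2)^2\,du}{2(1-2uw+w^2)^2}\quad\text{on }[-1,1].
\]
In all cases $|f|\leq1$ for $t>0$, $f(0,u)=1$ and $f(\infty,u)=z$. Let $f_0(t)=1$ for $t\leq1$ and $f_0(t)=z$ for $t>1$. Define
\[
K(t,u)=\prod_{i=1}^df(a_it,u),\qquad
H(a)=\int\!\!\int_0^\infty\big[K(t,u)-f_0(t)^d\big]\frac{dt}t\,\nu(du).
\]
Let $H_1$ be the value of $H$ for $d=1$ and $a_1=1$.

\begin{proposition}\label{prop_generating}
For $\beta=1,2,4$,
\begin{equation}\label{generating}
\sum_{k=1}^dz^{k-1}\big(2\mu_k-\ell(k)\big)=\frac{H(a)}{z-1}-\frac{H_1}{z-1}\sum_{k=1}^dz^{k-1}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $z$, and let $h$ be the difference of the two sides. We check the hypotheses of Lemma \ref{lem_liouville}(ii).

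\emph{Smoothness.} Write $u=\cosh v$. For $\beta=1,4$ we have
\begin{equation}\label{Kform}
K=D(e^{s+v})^c\,D(e^{s-v})^c\,D(e^{s+\omega})^{-2c}.
\end{equation}
For $\beta=1$ the parameters are $c=-\frac12$, $e^s=t$, $\omega=i\phi$ and $v\geq0$. For $\beta=4$ they are $c=1$, $e^s=wt$, $e^\omega=1/w$ and $v\in i[0,\pi]$. For $\beta=2$ we have $K=D(e^{s+\omega})/D(e^s)$ with $e^s=t$ and $\omega=i\phi$.

Let $\Sigma$ range over a compact set. The $e_n$ are positive polynomials in the components of $\Sigma$, and the derivatives in $\Sigma$ of $\log D(x)$ are bounded uniformly in $x>0$. So all derivatives of $K$ in $\Sigma$ are bounded uniformly in $t$ and $u$. Expanding at $t=0$ and at $t=\infty$, we see that $K-f_0^d$ and each of these derivatives is
\[
O\big(\min\{1,\ (1+|u|)t,\ (1+|u|)/t\}\big).
\]
The integral of this bound with respect to $dt/t$ is $O(\log(2+|u|))$, which is $\nu$-integrable. Hence $H$ is smooth in $\Sigma$ and can be differentiated under the integral sign.

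\emph{The Laplacian.} For $\beta=2$, Lemma \ref{lem_kernel} gives
\[
\Delta K=\partial_s\big(\partial_s-2\partial_\omega+d+\coth(\omega/2)\big)K.
\]
For $\beta=1,4$, apply the lemma to \eqref{Kform}. Here $\beta=4c^2$, $\partial_{1,2}=\frac12(\partial_s-\partial_\omega\pm\partial_v)$ and $\partial_3=\partial_\omega$. With $u_0=\cosh\omega$ we have
\[
\coth\frac{v-\omega}2+\coth\frac{v+\omega}2=\frac{2\sinh v}{u-u_0},\qquad
\coth\frac{v-\omega}2-\coth\frac{v+\omega}2=\frac{2\sinh\omega}{u-u_0}.
\]
The terms with $\partial_\omega^2$ cancel, and the terms without $\partial_s$ add up to
$-c\big(\partial_v^2+\coth v\,\partial_v-\frac{2\sinh v}{u-u_0}\partial_v\big)$. In the variable $u$, the result is
\begin{equation}\label{divergence}
\begin{split}
\Delta K={}&-c(u-u_0)^2\,\partial_u\Big[\frac{u^2-1}{(u-u_0)^2}\,\partial_uK\Big]\\
&+\partial_s\Big[-c\partial_s+2c\partial_\omega+\frac{\beta d}2+\frac{2c\sinh\omega}{u-u_0}\Big]K.
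\end{split}
\end{equation}
The limits of $K$, $\partial_sK$ and $\partial_\omega K$ as $s\to\pm\infty$ do not depend on $a$. So in all three cases the total derivative in $s$ contributes a constant to $\Delta H$.

For $\beta=1,4$ the density of $\nu$ is proportional to $(u-u_0)^{-2}$. The first line of \eqref{divergence} therefore contributes a multiple of the boundary values of $\frac{u^2-1}{(u-u_0)^2}\int\partial_uK\,ds$. These vanish at $u=\pm1$. For $\beta=1$ they also vanish at $u=\infty$, because
\begin{equation}\label{dubound}
\int|\partial_uK|\,ds\leq\sum_i\int_0^\infty\frac{a_i\,dt}{1+2ua_it+a_i^2t^2}=d\cdot\frac{v}{\sinh v}.
\end{equation}
Thus $\Delta H$ is constant, first for distinct $a_i$ and then everywhere by continuity. By Lemma \ref{lem_liouville}(i), $\Delta h$ is constant.

\emph{Boundedness.} Let $a_1\geq\ldots\geq a_d$. Then
\[
\int_0^\infty\Big[\prod_if_0(a_it)-f_0(t)^d\Big]\frac{dt}t=(z-1)\sum_kz^{k-1}\log a_k,
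\]
and
\[
K-\prod_if_0(a_it)=\sum_k\big[f(a_kt,u)-f_0(a_kt)\big]\prod_{i<k}f_0(a_it)\prod_{i>k}f(a_it,u).
\]
Replace $t$ by $t/a_k$ in the $k$-th term. That term is then dominated by $|f-f_0|$, which is integrable with respect to $\nu(du)\,dt/t$. So its integral is bounded uniformly in $a$ and depends only on the ratios of the $a_i$. By dominated convergence, it tends to $z^{k-1}H_1$ as $\max a_{i+1}/a_i\to0$.

Comparing with \eqref{separated}, we see that $h$ is bounded and scale invariant, and that it tends to zero in this limit. By Lemma \ref{lem_liouville}(ii), $h=0$.
\end{proof}

\subsection{Extraction of the coefficients}

We now prove Theorem \ref{thm_main}. Let $p_n(t)=e_nt^n/D(t)$. These numbers are positive and add up to $1$.

\emph{The complex case.} Here $K=\sum p_nz^n$, and summation by parts gives
\[
K-f_0^d=(z-1)\sum_{k=1}^dz^{k-1}\big[\one_{[0,1]}(t)-S_k(t)\big].
\]
Since $\int_0^\infty[\one_{[0,1]}-(1+t)^{-1}]\,dt/t=0$, we have $H_1=0$. So \eqref{generating} gives \eqref{complex}.

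\emph{The quaternion case.} With $u=\cos\psi$ we have $K=\sum_{m,n}p_mp_nw^{m+n}\cos(m-n)\psi$. Differentiating the series $\sum_{r\geq1}w^r\sin r\psi=w\sin\psi/(1-2uw+w^2)$ in $w$ shows that
\[
\nu(du)=\frac{1-w^2}2\sum_{r\geq1}rw^{r-1}\sin r\psi\,d\psi .
\]
The integral $\int_0^\pi\sin r\psi\cos j\psi\,d\psi$ equals $2r/(r^2-j^2)$ if $r+j$ is odd, and $0$ otherwise. For $j=m-n$, the contributing values are $r=2k-1-m-n$ with $k\geq1$, and then $r^2-j^2=4(\kappa-m)(\kappa-n)$. Hence
\[
\int K\,d\nu=(1-z)\sum_{k\geq1}z^{k-1}Q_k(t).
\]
For $k>d$ we have
\[
Q_k-1=\sum_{m\neq n}\frac{(m-n)^2}{4(\kappa-m)(\kappa-n)}\,p_mp_n=O(\min\{t,1/t\})
\]
uniformly in $k$. We may therefore integrate term by term:
\[
\frac{H(a)}{z-1}=\sum_{k\leq d}z^{k-1}\int_0^\infty\big[\one_{[0,1]}-Q_k\big]\frac{dt}t+\sum_{k>d}z^{k-1}\int_0^\infty[1-Q_k]\frac{dt}t .
\]
For $d=1$ and $a_1=1$ this reads $H_1/(z-1)=1-\sum_{j\geq1}2z^j/(4j^2-1)$. The first $k$ coefficients of this series add up to $1/(2k-1)$. Now compare the coefficients of $z^{k-1}$ in \eqref{generating}. Since $\ell(k)-1/(2k-1)=\Psi(2k-1)-\log2$, we obtain \eqref{quaternion}.

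\emph{The real case.} Put $x=te^v$ and $y=te^{-v}$. Then $K=R\sum p_nz^n$, where $R=D(t)/\sqrt{D(x)D(y)}$. We have $R=1$ at $u=1$, and
\[
\varrho:=-\partial_uR=R\sum_i\frac{a_it}{1+2ua_it+a_i^2t^2}=R\,\frac{N(x)-N(y)}{2\sinh v}\geq0 .
\]
As in \eqref{dubound}, $\int\varrho\,dt/t\leq d\cdot v/\sinh v$. So $\varrho$ is integrable with respect to $dv\,dt/t$.

Let $\Pi_v(z)=\sum_{j\in\mathbb Z}e^{-|j|v}z^j=\sinh v/(u-\cos\phi)$ be the Poisson kernel. Since $\nu([u,\infty))=(1-\cos\phi)/(u-\cos\phi)$ and $\cos\phi-1=(z-1)^2/(2z)$,
\[
\int R\,d\nu=1+\frac{(z-1)^2}{2z}\int_0^\infty\varrho\,\Pi_v(z)\,dv .
\]
Marking the quantities of the complex case by the superscript $\mathbb C$, we get
\begin{equation}\label{difference}
\frac{H(a)-H^{\mathbb C}(a)}{z-1}=\frac{1-z^{-1}}2\int_0^\infty\!\!\int_0^\infty\varrho\,\Pi_v(z)\sum_np_nz^n\,dv\,\frac{dt}t .
\end{equation}
The Poisson kernel is positive with mean $1$, so Fourier coefficients in $\phi$ can be taken under the integral sign. The coefficient of $z^{k-1}$ in \eqref{difference} is the absolutely convergent integral
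\begin{multline*}
\frac12\iint\varrho\sum_np_n\big(e^{-|k-1-n|v}-e^{-|k-n|v}\big)\,dv\,\frac{dt}t\\
=\iint\frac{N(x)-N(y)}{4\cosh(v/2)\sqrt{D(x)D(y)}}\sum_n\mathrm{sgn}(\kappa-n)\,e_nt^ne^{-|n-\kappa|v}\,dv\,\frac{dt}t .
\end{multline*}
Here $t^ne^{-|n-\kappa|v}$ equals $t^\kappa x^{n-\kappa}$ for $n<k$ and $t^\kappa y^{n-\kappa}$ for $n\geq k$. Also $2\cosh(v/2)=(\sqrt x+\sqrt y)/\sqrt t$ and $dv\,dt/t=dx\,dy/(2xy)$. So this coefficient is $J_k$.

For $d=1$ and $a_1=1$, both $\int\varrho p_0\,dt/t$ and $\int\varrho p_1\,dt/t$ are equal to $\int_0^\infty(1+2ut+t^2)^{-3/2}dt=1/(1+u)$. By \eqref{difference},
\[
\frac{H_1}{z-1}\sum_{k=1}^dz^{k-1}=\frac{(z^d-1)(1+z^{-1})}2\int_0^\infty\frac{\Pi_v(z)}{1+\cosh v}\,dv .
\]
Since $\frac12\int_0^\infty\frac{e^{-nv}+e^{-(n-1)v}}{1+\cosh v}\,dv=b(n)$, the coefficient of $z^{k-1}$ here is $b(d-k+1)-b(k)$ for $1\leq k\leq d$. Subtracting the complex case of \eqref{generating} from the real case, we find
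\[
2\mu_k-\ell(k)-\big(2\mu_k^{\mathbb C}-\Psi(k)\big)=J_k-b(d-k+1)+b(k).
\]
As $\ell(k)+b(k)=\Psi(k)$ for $\beta=1$, this is \eqref{real}. \hfill$\square$

\section{Two integrations are necessary in the real case}\label{sec_single}

In this section $\beta=1$. Let $\mathcal L$ be the space of functions that for small $\varepsilon>0$ have the form $A(\varepsilon)+B(\varepsilon)\log\varepsilon$, where $A$ and $B$ are convergent Puiseux series with finitely many negative powers. We use the following known fact.

\medskip
\emph{If $f(x,\varepsilon)$ is semialgebraic on $\R\times(0,1)$ and integrable in $x$ for every $\varepsilon$, then $\int_\R f(x,\varepsilon)\,dx$ belongs to $\mathcal L$.}
\medskip

This is the case of one integration variable in the theorem of Comte, Lion and Rolin \cite{clr00} and Cluckers and Miller \cite{cm11}. The form needed here, in which each integration raises the power of the logarithm by at most one, is recorded in \cite[Section 1]{kr17}. It is therefore enough to find a term with $\log^2\varepsilon$ in $\mu_k$.

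Such a term comes from the square of the elliptic integral
\[
\mathcal E(\varepsilon)=\int_0^{\pi/2}\sqrt{\cos^2\theta+\varepsilon\sin^2\theta}\,d\theta=A_0(\varepsilon)+B_0(\varepsilon)\log\varepsilon .
\]
Here $A_0$ and $B_0$ are analytic at $0$, and $B_0(\varepsilon)=-\varepsilon/4+O(\varepsilon^2)$; see \cite[Eq.~19.12.2]{dlmf}.

\begin{lemma}\label{lem_elliptic}
Let $d=4$. Uniformly in $0<\varepsilon,\delta\leq1$,
\[
F_2(\varepsilon^{-1},1,\delta,\delta\varepsilon)=-\log\varepsilon+\ell(1)+\ell(2)+2\sqrt\delta\,\mathcal E(\varepsilon)^2+O(\delta^{3/4}).
\]
\end{lemma}

\begin{proof}
After a rotation of $\R^2$, the rows of $G$ are $(r,0)$, $(\xi_2,\eta)$, $(\xi_3,\eta_3)$ and $(\xi_4,\eta_4)$. These seven variables are independent, $r$ has density $re^{-r^2/2}$, and the others are standard Gaussian. The Cauchy--Binet formula gives
\[
\varepsilon\det(G^*\Sigma G)=r^2\big(\eta^2+\delta|\mathbf v+\eta\mathbf w|^2\big),
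\]
where the vectors
\begin{align*}
\mathbf v&=r^{-1}\big(r\eta_3,\ \sqrt\varepsilon\,r\eta_4,\ \sqrt\varepsilon\,\xi_2\eta_3,\ \varepsilon\xi_2\eta_4,\ \sqrt\delta\,\varepsilon(\xi_3\eta_4-\xi_4\eta_3)\big),\\
\mathbf w&=-r^{-1}\big(0,\ 0,\ \sqrt\varepsilon\,\xi_3,\ \varepsilon\xi_4,\ 0\big)
\end{align*}
are independent of $\eta$. Their moments of order $3/2$ are uniformly bounded, because $\E r^{-3/2}<\infty$.

First we remove $\mathbf w$. Let $\omega=\sqrt\delta|\mathbf w|$ and
\[
\rho_\pm=\frac{\eta^2+\delta|\mathbf v\pm\eta\mathbf w|^2}{\eta^2+\delta|\mathbf v|^2}.
\]
Then $\rho_\pm=1\pm x+y$ with $|x|\leq\omega$ and $0\leq y\leq\omega^2$. Also $(1+\omega)^{-2}\leq\rho_\pm\leq(1+\omega)^2$, since the mutually inverse maps $(\eta,\mathbf x)\mapsto(\eta,\mathbf x\pm\eta\sqrt\delta\,\mathbf w)$ have norm at most $1+\omega$. Hence $|\log(\rho_+\rho_-)|\leq C\min(\omega^2,\omega)\leq C\omega^{3/2}$. By the symmetry of $\eta$,
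\[
\E\log\rho_+=\tfrac12\E\log(\rho_+\rho_-)=O(\delta^{3/4}).
\]

Next, for $\sigma\geq0$ we have $\int_\R\log(1+\sigma^2/\eta^2)\,d\eta=2\pi\sigma$ and $\log(1+\sigma^2/\eta^2)\leq C|\sigma/\eta|^{3/2}$. The function $|\eta|^{-3/2}(1-e^{-\eta^2/2})$ is integrable on $\R$. So
\[
\E\log(1+\sigma^2/\eta^2)=\sqrt{2\pi}\,\sigma+O(\sigma^{3/2})\qquad\text{for all }\sigma\geq0.
\]
We apply this conditionally, with $\sigma=\sqrt\delta|\mathbf v|$. Since $\E\log(r^2\eta^2)=\ell(2)+\ell(1)$,
\[
F_2=-\log\varepsilon+\ell(1)+\ell(2)+\sqrt{2\pi\delta}\;\E|\mathbf v|+O(\delta^{3/4}).
\]
Dropping the last coordinate of $\mathbf v$ and using polar coordinates, we get
\[
\E|\mathbf v|=\E\frac{\sqrt{r^2+\varepsilon\xi_2^2}}r\cdot\E\sqrt{\eta_3^2+\varepsilon\eta_4^2}+O(\sqrt\delta)
=\mathcal E(\varepsilon)\cdot\sqrt{2/\pi}\,\mathcal E(\varepsilon)+O(\sqrt\delta).\qedhere
\]
\end{proof}

\textbf{Proof of Theorem \ref{thm_single}:}
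The function $F_1$ is a single algebraic integral by \eqref{kargin}, and so is $F_d=\sum\log a_i+\mathrm{const}$. By \eqref{haar} and Cramer's rule $\det M_{[d-1]}=(M^{-1})_{dd}\det M$,
\[
F_{d-1}(a)=\sum_i\log a_i+F_1(a_1^{-1},\ldots,a_d^{-1})+\mathrm{const},
\]
so $F_{d-1}$ is one as well. This settles the cases $k=1$, $k=d$ and $d\leq3$.

Now let $d\geq4$ and $2\leq k\leq d-1$, and suppose that $\mu_k$ is a single algebraic integral. Write $k=m+j$ with $j\in\{2,3\}$ and $0\leq m\leq d-4$. Let $\alpha=(\varepsilon^{-1},1,\varepsilon^{12},\varepsilon^{13})$. Let $a$ consist of $m$ copies of $\varepsilon^{-49}$, the four entries of $\alpha$, and $d-4-m$ copies of $\varepsilon^{49}$. By at most two applications of Lemma \ref{lem_split},
\[
2\mu_k(a)=F_j(\alpha)-F_{j-1}(\alpha)+\mathrm{const}+O(\varepsilon^9).
\]
As functions of $\varepsilon$, $\mu_k(a)$ lies in $\mathcal L$ by assumption, and $F_1(\alpha)$ and $F_3(\alpha)$ lie in $\mathcal L$ by the first paragraph. So $F_2(\alpha)$ differs from an element of $\mathcal L$ by $O(\varepsilon^9)$. By Lemma \ref{lem_elliptic} with $\delta=\varepsilon^{12}$, the same is true of $2\varepsilon^6\mathcal E(\varepsilon)^2$. But the expansion of this function contains the term $\frac18\varepsilon^8\log^2\varepsilon$. This contradicts the uniqueness of asymptotic expansions in the scale $\varepsilon^r\log^n\varepsilon$. \hfill$\square$

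\section{Asymptotic behavior of the spectrum}\label{sec_asymptotic}

We prove Theorem \ref{thm_asymptotic}. All constants in this section are absolute. Replacing $\Sigma$ by $\tau\Sigma$ adds $\log\tau$ to $2\mu_k$ and leaves $V$ unchanged, so we assume $\tau=1$. We must then show that $2\mu_k=\log\kappa+O(1/V)$. The idea is that in each integral of Theorem \ref{thm_main}, the contributions from the two sides of $x=1$ almost cancel.

\subsection{Estimates for a sum of Bernoulli variables}

Let $X+\kappa$ be a sum of independent Bernoulli variables with parameters $a_i/(1+a_i)$, and let $X'$ be an independent copy of $X$. Then $X$ has mean $0$, has variance $V$, and takes values in $\mathbb Z+\frac12$. Hence $\frac14\leq V\leq\kappa$. With $\Lambda(s)=\log\E e^{sX}$ we have
\begin{gather*}
D(e^s)=D(1)e^{\kappa s+\Lambda(s)},\qquad N(e^s)=\kappa+\Lambda'(s),\\
p_n(e^s)=\mathbb P(X=n-\kappa)\,e^{s(n-\kappa)-\Lambda(s)}.
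\end{gather*}
For $s\geq0$ let $\Phi_\pm(s)=e^{-\beta\Lambda(\pm s)/2}$. We write $\|\cdot\|$ for the norm of $L^1(0,\infty)$.

\begin{lemma}\label{lem_bernoulli}
(i) $\|\Phi_\pm\|=O(V^{-1/2})$, $\|\Phi_\pm'\|=1$, $\|\Phi_+-\Phi_-\|=O(1/V)$ and $\|\Phi_+'-\Phi_-'\|=O(V^{-1/2})$.

(ii) If $g$ has total variation at most $3$ and $Z=rX+X'$ with $0\leq r\leq1$, then $\E g(Z)-\E g(-Z)=O(V^{-1/2})$.

(iii) $\E[1/X]=O(1/V)$.
\end{lemma}

\begin{proof}
(i) We have $\Lambda(0)=\Lambda'(0)=0$ and $\Lambda''(0)=V$. Also $|\Lambda'''|\leq\Lambda''$, since this holds for each Bernoulli summand. So $Ve^{-|s|}\leq\Lambda''(s)\leq Ve^{|s|}$, and $\Lambda(s)\geq cV\min(s^2,|s|)$. The functions $\Phi_\pm$ decrease from $1$ to $0$, and the first two claims follow. On $[0,1]$,
\[
|\Lambda(s)-\Lambda(-s)|\leq CVs^3,\quad|\Lambda'(s)+\Lambda'(-s)|\leq CVs^2,\quad|\Lambda'(\pm s)|\leq CVs.
\]
So on this interval $|\Phi_+-\Phi_-|\leq CVs^3e^{-cVs^2}$ and $|\Phi_+'-\Phi_-'|\leq C(Vs^2+V^2s^4)e^{-cVs^2}$. The integrals of $\Phi_\pm$ and $|\Phi_\pm'|$ over $[1,\infty)$ are $O(e^{-cV})$. This gives the last two claims.

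(ii) By the Berry--Esseen theorem, the distribution functions of $Z$ and $-Z$ are uniformly within $O(V^{-1/2})$ of the same centered normal distribution function. Now integrate by parts.

(iii) Since $\cos\pi X=0$, we have $\E[1/X]=\int_0^\pi\mathrm{Im}\,\chi(\phi)\,d\phi$, where $\chi(\phi)=\E e^{i\phi X}$. Here $|\chi(\phi)|\leq e^{-V(1-\cos\phi)}$. On $[0,1]$ the third derivative of $\log(1-p+pe^{i\phi})$ is $O(p(1-p))$, so $\mathrm{Im}\log\chi(\phi)=O(V\phi^3)$ there. As $V\geq\frac14$, we get $|\mathrm{Im}\,\chi(\phi)|\leq CV\phi^3e^{-cV\phi^2}$ on all of $[0,\pi]$, and the claim follows.
\end{proof}

\subsection{Complex and quaternion matrices}

The constants $\Psi(k)$ and $\Psi(2k-1)-\log2$ are both $\log\kappa+O(1/V)$. It remains to show that the integrals in \eqref{complex} and \eqref{quaternion} are $O(1/V)$.

For $s>0$ let
\[
L_+(s)=\E\big[e^{sX}\one_{X<0}\big],\qquad L_-(s)=\E\big[e^{-sX}\one_{X>0}\big].
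\]
Then $0\leq L_\pm\leq1$, and $L_+-L_-=O(V^{-1/2})$ uniformly in $s$ by Lemma \ref{lem_bernoulli}(ii). For $\beta=2$, the integral in \eqref{complex} equals $\int_0^\infty(\Phi_-L_--\Phi_+L_+)\,ds$. This is $O(1/V)$ by Lemma \ref{lem_bernoulli}(i).

Now let $\beta=4$. Put $Y=X+X'$, $W(s)=e^{-\Lambda(s)}\E[e^{sX}/X]$, and
\[
M_+(s)=\E\Big[\frac{Y^2}{4XX'}e^{sY}\one_{Y<0}\Big],\qquad
M_-(s)=\E\Big[\frac{Y^2}{4XX'}e^{-sY}\one_{Y>0}\Big].
\]
For every real $s$,
\[
e^{-2\Lambda(s)}\,\E\Big[\frac{Y^2}{4XX'}e^{sY}\Big]=\frac12+\frac12\Lambda'(s)W(s)=1-\frac12W'(s).
\]
So for $s>0$ we have $Q_k(e^s)=\Phi_+(s)M_+(s)$ and $1-Q_k(e^{-s})=\frac12W'(-s)+\Phi_-(s)M_-(s)$. Since $W(-\infty)=-1/\kappa$, the integral in \eqref{quaternion} equals
\begin{equation}\label{qsplit}
\frac1{2\kappa}+\frac12\E\frac1X+\int_0^\infty(\Phi_-M_--\Phi_+M_+)\,ds .
\end{equation}
Let $g(y)=ye^{sy}\one_{y<0}$. By the symmetry between $X$ and $X'$,
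\[
2M_+(s)=\E\frac{g(X+X')}X=\int_0^1\E g'(rX+X')\,dr+\E g(X')\,\E\frac1X .
\]
The same formula with $-X,-X'$ gives $2M_-(s)$. We have $|\E g(X')|\leq\sqrt V$ and $|g'|\leq1$, and $g'$ has total variation at most $3$. By parts (ii) and (iii) of the lemma, $M_\pm=O(1)$ and $M_+-M_-=O(V^{-1/2})$ uniformly in $s$. By part (i), \eqref{qsplit} is $O(1/V)$.

\subsection{Real matrices}

In view of the complex case, it suffices to show that $J_k=b(d-k+1)+O(1/V)$. With $x=e^\xi$ and $y=e^\eta$,
\[
J_k=\iint_{\eta<\xi}\frac{\Lambda'(\xi)-\Lambda'(\eta)}{8\cosh\frac{\xi-\eta}4}\,e^{-(\Lambda(\xi)+\Lambda(\eta))/2}\,B(\xi,\eta)\,d\xi\,d\eta,
\]
where $B(\xi,\eta)=\E[e^{\xi X}\one_{X<0}]-\E[e^{\eta X}\one_{X>0}]$. That is,
\[
B(\xi,\eta)=\begin{cases}
L_+(\xi)+L_+(\eta)-e^{\Lambda(\eta)},&0<\eta<\xi,\\
L_+(\xi)-L_-(-\eta),&\eta<0<\xi,\\
e^{\Lambda(\xi)}-L_-(-\xi)-L_-(-\eta),&\eta<\xi<0.
\end{cases}
\]
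In the variables $\xi=s+v$ and $\eta=s-v$, the two terms with $e^\Lambda$ give total derivatives in $s$. Since $\Lambda'(+\infty)=d-\kappa$ and $\Lambda'(-\infty)=-\kappa$, their contribution is
\[
\int_0^\infty\frac{e^{-(d-\kappa)v}-\Phi_+(2v)+\Phi_-(2v)-e^{-\kappa v}}{2\cosh(v/2)}\,dv=b(d-k+1)-b(k)+O(1/V).
\]
Moreover, $b(k)\leq1/k\leq1/V$.

After reflecting the negative variables, the other terms contribute $I_+-I_--I_0$, where
\begin{align*}
I_\pm&=\iint_{0<\eta<\xi}\frac{\Phi_\pm(\xi)\Phi_\pm'(\eta)-\Phi_\pm'(\xi)\Phi_\pm(\eta)}{4\cosh\frac{\xi-\eta}4}\big(L_\pm(\xi)+L_\pm(\eta)\big)\,d\xi\,d\eta,\\
I_0&=\iint_{\xi,\eta>0}\frac{\Phi_+(\xi)\Phi_-'(\eta)+\Phi_+'(\xi)\Phi_-(\eta)}{4\cosh\frac{\xi+\eta}4}\big(L_+(\xi)-L_-(\eta)\big)\,d\xi\,d\eta .
\end{align*}
Replace $\Phi_-$, $\Phi_-'$ and $L_-$ by $\Phi_+$, $\Phi_+'$ and $L_+$, one factor at a time. By Lemma \ref{lem_bernoulli}, the total change is
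\[
O\Big(\|\Phi_+-\Phi_-\|+V^{-1/2}\|\Phi_+'-\Phi_-'\|+V^{-1/2}\sup|L_+-L_-|\Big)=O(1/V).
\]
After the replacement, $I_+$ and $I_-$ cancel. The integrand of $I_0$ becomes antisymmetric in $\xi$ and $\eta$, so its integral vanishes. This completes the proof of Theorem \ref{thm_asymptotic}. \hfill$\square$

\section{Conclusion}\label{sec_conclusion}

Every Lyapunov exponent of Gaussian matrices with a general covariance matrix is an integral of an explicit algebraic function, in one variable for $\beta=2,4$ and in at most two for $\beta=1$. For the intermediate real exponents in dimension at least four, two variables are needed.

Two questions remain. First, Theorem \ref{thm_single} concerns semialgebraic integrands. It does not exclude a single integral whose integrand contains logarithms or other transcendental elementary functions, and we do not know whether such a formula exists. Second, Theorem \ref{thm_asymptotic} uses only the eigenvalues of $\Sigma$, and one may ask for a version of it for matrices with independent non-Gaussian entries. Our method depends on rotational invariance and does not apply there.

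\end{document}
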